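\documentclass[11pt,a4paper]{article}
\usepackage{a4wide, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\la}{\mathrm{la}}

\begin{document}
\title{Linear Arboricity of Planar Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear arboricity $\la(G)$ is the least number of colors in an edge-coloring of $G$
whose color classes are disjoint unions of paths. Cygan, Kowalik and Lu\v{z}ar proved that
$\la(G)=\ceil{\tfrac{\Delta}{2}}$ when $G$ is planar and has maximum degree $\Delta\ge 9$.

We give a short, self-contained proof of their theorem. It has a single recoloring step, in
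which every vertex is split in two and Vizing's fan argument is applied, and a single
discharging rule. The same argument gives $\la(G)=\ceil{\tfrac{\Delta}{2}}$ for all
$d$-degenerate graphs with $\Delta\ge 2d+1$.
\end{abstract}

\section{Introduction}

All graphs below are finite and simple. A {\em linear forest} is a union of vertex-disjoint
paths. Following Harary~\cite{harary}, the {\em linear arboricity} $\la(G)$ is the least
number of linear forests into which the edges of $G$ can be divided. A linear forest uses at
most two edges at each vertex, so $\la(G)\ge\ceil{\tfrac{\Delta}{2}}$, where $\Delta$ is the
maximum degree of $G$. The central problem of the area is due to Akiyama, Exoo and
Harary~\cite{AEH}.

\begin{conjecture}
\label{lac}
Every graph $G$ satisfies $\la(G)\le\ceil{\tfrac{\Delta+1}{2}}$.
\end{conjecture}

For planar graphs this was settled by Wu~\cite{Wu} and by Wu and Wu~\cite{WW}. Wu also
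proved that planar graphs with $\Delta\ge 13$ attain the lower bound. Cygan, Kowalik and
Lu\v{z}ar~\cite{CKL} conjectured that $\Delta\ge 6$ is enough, and obtained the following
result (see also the journal version~\cite{CHKLW}, written with Hou and Wu).

\begin{theorem}
\label{thm:main}
If $G$ is planar and its maximum degree $\Delta$ is at least $9$, then
$\la(G)=\ceil{\tfrac{\Delta}{2}}$.
\end{theorem}

The hard case is $\Delta=10$. For odd $\Delta\ge 9$ there is a short argument of Wu,
presented in~\cite{CW}, and for $\Delta\ge 11$ the theorem is derived in~\cite{CKL} from
three reducible configurations and a theorem on light edges~\cite{CKS}. For $\Delta=10$ the
proof in~\cite{CKL} takes seven discharging rules and eight reducibility lemmas, the last of
which has cases nested six levels deep. We are not aware of an earlier proof of this case
that avoids such an analysis. Most of the effort goes into checking that recolorings create
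no monochromatic cycle.

The purpose of this paper is to prove Theorem~\ref{thm:main}, for all $\Delta\ge 9$ at once,
without these checks. We order the vertices and require that the edges from each vertex to
its earlier neighbors have distinct colors. This local condition excludes monochromatic
cycles, and it can be maintained by ordinary proper edge-coloring of an auxiliary graph.

Call an ordering $v_1,\ldots,v_n$ of the vertices of a graph a {\em $k$-ordering} if every
$v_j$ has at most $k-1$ neighbors among $v_1,\ldots,v_{j-2}$. Thus $v_j$ may have $k$
earlier neighbors, but only if $v_{j-1}$ is one of them. We will see that planar graphs have
$5$-orderings, and we prove the following.

\begin{theorem}
\label{thm:order}
If a graph $G$ has a $k$-ordering and $\Delta(G)\le 2k$, then $\la(G)\le k$.
\end{theorem}

A graph is {\em $d$-degenerate} if its vertices can be ordered so that each has at most $d$
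earlier neighbors. Such an ordering is a $(d+1)$-ordering, which gives a by-product.

\begin{corollary}
\label{cor:degenerate}
Every $d$-degenerate graph $G$ satisfies $\la(G)\le\max\{\ceil{\tfrac{\Delta}{2}},d+1\}$.
In particular, $\la(G)=\ceil{\tfrac{\Delta}{2}}$ if $\Delta\ge 2d+1$, and
Conjecture~\ref{lac} holds for $G$ if $\Delta\ge 2d$.
\end{corollary}

Chen, Hao and Yu~\cite{CHY1} proved this equality for $\Delta\ge 2d^2-d$, and Basavaraju,
Bishnu, Francis and Pattanayak~\cite{BBFP} proved it for $d=3$ and $\Delta\ge 9$.
Conjecture~\ref{lac} was verified for $\Delta\ge 4d-2$ by Wdowinski~\cite{Wdowinski} and
for $\Delta\ge 3d-1$ by Chen, Hao and Yu~\cite{CHY2}.

\paragraph{Related Techniques.}
The tools we combine are old. Splitting vertices to reach a proper edge-coloring problem is
a standard device; Wdowinski~\cite{Wdowinski} applies it to linear arboricity together with
K\H{o}nig's theorem. Giving distinct colors to the edges toward earlier neighbors is the
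usual way to divide a $d$-degenerate graph into $d$ forests. Our choice of the edge to
delete is modeled on Vizing's proof~\cite{Vizing65} that $d$-degenerate graphs with
$\Delta\ge 2d$ are $\Delta$-edge-colorable. It is also close to the pivot edges
of~\cite{BBFP}, where the induction keeps the two colors at each vertex of degree $2$
distinct. Lemmas~\ref{lem:fan} and~\ref{lem:light} below are known, and we include their
proofs so that the whole argument is on the page.

\paragraph{Preliminaries.}
Colors are taken from $\{1,\ldots,k\}$. An edge-coloring is {\em proper} if edges with a
common end have distinct colors. A color is {\em missing} at a vertex if no edge at that
vertex has it. A {\em $d$-vertex} is a vertex of degree $d$. When the vertices are ordered,
the {\em back edges} of $v$ are the edges joining $v$ to earlier vertices.

\section{Proof of Theorem~\ref{thm:main}}

Planarity is used only through the following statement.

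\begin{proposition}
\label{prop:planar}
Every planar graph has a $5$-ordering.
\end{proposition}

A $5$-ordering is a $k$-ordering for each $k\ge 5$. So Theorem~\ref{thm:order} and
Proposition~\ref{prop:planar} give $\la(G)\le\max\{\ceil{\tfrac{\Delta}{2}},5\}$ for every
planar graph $G$. For $\Delta\ge 9$ this matches the lower bound, and
Theorem~\ref{thm:main} follows. We prove Theorem~\ref{thm:order} in
Section~\ref{sec:coloring} and Proposition~\ref{prop:planar} in Section~\ref{sec:planar}.

\subsection{Coloring a graph $G$ with a $k$-ordering and $\Delta(G)\le 2k$}
\label{sec:coloring}

We begin with the inductive step of Vizing's theorem~\cite{Vizing64}; see
also~\cite[Lemma~17.3]{BM}.

\begin{lemma}
\label{lem:fan}
Let $xy$ be an edge of a simple graph $H$. Suppose that $H-xy$ has a proper
$k$-edge-coloring in which $x$, and each neighbor of $x$ in $H$, has a missing color. Then
$H$ has a proper $k$-edge-coloring.
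\end{lemma}

\begin{proof}
Fix a color $a$ missing at $x$, and a color $m(z)$ missing at each neighbor $z$ of $x$. Take
a maximal sequence $y=y_0,y_1,\ldots,y_t$ of distinct neighbors of $x$ such that $xy_{i+1}$
has color $m(y_i)$ for all $i<t$. Let $b=m(y_t)$. If $b$ is missing at $x$, we finish by
giving $xy_i$ the color $m(y_i)$ for all $i\le t$.

Otherwise, by maximality, the edge of color $b$ at $x$ is $xy_{s+1}$ for some $s<t$, so
$m(y_s)=b$. For all other $i<t$ we have $m(y_i)\notin\{a,b\}$, because
$m(y_0),\ldots,m(y_{t-1})$ are the colors of distinct edges at $x$. Consider the spanning
subgraph formed by the edges colored $a$ or $b$. Its components are paths and cycles, and
$x,y_s,y_t$ have degree at most $1$ in it, so no component contains all three.

Put $r=t$ if $y_s$ is in the component of $x$, and $r=s$ if it is not. In both cases the
component of $y_r$ avoids $x$. Exchange $a$ and $b$ on that component. The edges at $x$ keep
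their colors, $a$ is now missing at $y_r$, and $m(y_i)$ is still missing at $y_i$ for all
$i<r$. We finish by giving $xy_i$ the color $m(y_i)$ for all $i<r$, and $xy_r$ the color $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Fix a $k$-ordering $v_1,\ldots,v_n$ of $G$. Call an edge-coloring {\em good} if, for every
vertex $v$,
\begin{itemize}
\item[(i)] each color appears on at most two edges at $v$, and
\item[(ii)] the back edges of $v$ have distinct colors.
\end{itemize}
Every cycle contains two back edges of its last vertex, so by (ii) no cycle is
monochromatic. Together with (i), this shows that the color classes of a good coloring are
linear forests. We prove that $G$ has a good coloring by induction on the number of edges,
the edgeless case being trivial.

Let $x=v_i$ be the last vertex that has a later neighbor, and let $y$ be the first of its
later neighbors. No two vertices after $x$ are adjacent, so each of them has all its
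neighbors among $v_1,\ldots,v_i$. A later neighbor of $x$ other than $y$ has index at least
$i+2$. Hence the definition of a $k$-ordering gives
\begin{equation}
\label{eq:degrees}
\deg_G(y)\le k,\qquad\text{and}\qquad
\deg_G(z)\le k-1\ \text{ for every later neighbor $z\ne y$ of $x$.}
\end{equation}

Our ordering is also a $k$-ordering of $G-xy$, so by induction $G-xy$ has a good coloring
$C$. We form a graph $H$ by splitting every vertex $v$ of $G$ into two vertices $v'$ and
$v''$, which share the edges of $v$ as follows. For each color that $C$ uses at $v$, attach
one edge of that color to $v'$, choosing the back edge of $v$ if there is one of that color.
Attach the second edge of that color, if there is one, to $v''$. Finally, attach the
uncolored edge $xy$ to $x''$ and $y'$. The graph $H$ is simple, since $G$ is, and $C$ is a
proper edge-coloring of $H-x''y'$. Moreover, by (ii) and the way $xy$ was attached,
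\begin{equation}
\label{eq:back}
\text{for every vertex $v$ of $G$, all back edges of $v$ are attached to $v'$.}
\end{equation}

We check that Lemma~\ref{lem:fan} applies to the vertex $x''$ and the edge $x''y'$. There
are at most $2k-1$ colored edges at $x$, so some color appears at most once at $x$, and this
color is missing at $x''$. By~\eqref{eq:back}, every neighbor of $x''$ in $H$ is $z'$ for
some later neighbor $z$ of $x$, possibly $z=y$. By~\eqref{eq:degrees}, there are at most
$k-1$ colored edges at $z'$, so $z'$ has a missing color too.

Therefore $H$ has a proper $k$-edge-coloring. Read as a coloring of $G$, it satisfies (i)
because each vertex was split in two, and it satisfies (ii) by~\eqref{eq:back}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:planar}}
\label{sec:planar}

Borodin~\cite{Borodin} proved that a planar graph of minimum degree $5$ has a triangle whose
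degrees sum to at most $17$. We need only an easy weakening of his result.

\begin{lemma}
\label{lem:light}
Every plane triangulation contains one of the following:
\begin{itemize}
\item[(A)] a vertex $u$ of degree at most $4$;
\item[(B)] an edge $uw$ with $\deg(u)=\deg(w)=5$;
\item[(C)] a triangle $uwz$ with $\deg(u)=\deg(w)=6$ and $\deg(z)=5$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a triangulation on $n$ vertices contains none of them.

\medskip
\noindent{\bf Initial charge.}
Each vertex $v$ gets charge $\deg(v)-6$. There are $3n-6$ edges, so the charges sum to $-12$.

\medskip
\noindent{\bf Discharging rule.}
Each vertex of degree at least $7$ gives $\tfrac13$ to each adjacent $5$-vertex.

\medskip
\noindent{\bf Final charge.}
Consecutive neighbors around a vertex are adjacent, and all degrees are at least $5$ since
(A) is absent. The neighbors of a $5$-vertex have degree at least $6$ since (B) is absent,
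and no two consecutive ones are $6$-vertices since (C) is absent. So a $5$-vertex has at
least three neighbors of degree at least $7$, and it ends with nonnegative charge. A
$6$-vertex keeps charge $0$. Around a $d$-vertex with $d\ge 7$, no two consecutive neighbors
are $5$-vertices, so it keeps at least $d-6-\tfrac13\floor{\tfrac d2}\ge 0$. The charges now
have a nonnegative sum, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
We use induction on the number $n$ of vertices of the planar graph $G$. For $n\le 6$ any
ordering will do. A $5$-ordering remains one when edges are deleted, so for $n>6$ we may
assume that $G$ is a triangulation. Delete the vertices of a configuration given by
Lemma~\ref{lem:light}, and take a $5$-ordering of the remaining graph. Append $u$ in case
(A), append $u,w$ in case (B), and append $u,w,z$ in case (C), in the order written.

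In each case $u$ has at most four earlier neighbors. In cases (B) and (C), the vertex $w$
has five earlier neighbors, one of which is its predecessor $u$. In case (C), the vertex $z$
has five earlier neighbors, one of which is its predecessor $w$. So the result is a
$5$-ordering of $G$.
\end{proof}

\section{Algorithm}

Both inductions are constructive. For a planar graph on $n$ vertices, the ordering is built
in at most $n$ rounds. Each round triangulates the current graph and finds a configuration
of Lemma~\ref{lem:light}, which takes $O(n)$ time. The coloring is then built in at most
$3n$ rounds, one per edge. Each round constructs $H$ and one sequence $y_0,\ldots,y_t$, and
exchanges two colors on at most one path, again in $O(n)$ time. We thus obtain a partition
into $\max\{\ceil{\tfrac{\Delta}{2}},5\}$ linear forests in $O(n^2)$ time. The more
elaborate algorithm of~\cite{CKL}, which runs in $O(n\log n)$ time, remains faster.

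\end{document}
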